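\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\def\za{\hfill\vrule height6pt width4pt depth1pt}
\def\bbq{{\bf Q}}
\def\bbz{{\bf Z}}
\def\bbr{{\bf R}}
\def\Lie{{\cal L}}
\def\M{{\cal M}}
\DeclareMathOperator*{\hocolim}{hocolim}
\def\sect#1{\vskip 10pt{\bf\Large #1}\par\nobreak}

\title{\huge Which Mapping Spaces are\\ Spaces of Particles?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\sect{\S1 Introduction and Statement of Results}

Many function spaces can be built out of points moving on a manifold. Segal [S1] found such a model for $\Omega^nS^n$, and McDuff [McD1] found one for the sections of a sphere bundle. Divisors on a surface play the same part for maps into projective spaces and toric varieties ([S3], [Gu]).

Kallel [K] gathered these examples under the notion of a {\em particle space}. He asked which configuration spaces model mapping spaces, and which mapping spaces have such models. His scanning theorem answers the first question. This paper is about the second.

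Let $A$ be a discrete set of labels with a commutative, partially defined sum (2.1). The particle space $Par_A(M)$ consists of finite subsets of $M$ labelled by $A$, where particles may collide exactly when their labels can be added. For a pointed space $X$, let $A[X]$ be the space of configurations in $X$ whose labels can all be added together, particles being erased at the basepoint. For a parallelizable $n$-manifold $M$, scanning gives a map into the compactly supported maps
$$Par_A(M)\longrightarrow \hbox{Map}_c(M,A[S^n]).$$
Suppose $M$ is the interior of a compact connected manifold with non-empty boundary. Then this map becomes a homology equivalence once we invert the operations that add particles near the boundary ([K], [Sa], [Mi]). In the other direction, $A[S^n]$ is recovered from $Par_A(\bbr^n)$ by delooping $n$ times. So the question is about the following class of spaces.

{\sc Definition}: {\sl A space is a {\em particle target in dimension $n$} if it is weakly equivalent to $A[S^n]$ for some discrete partial monoid $A$.}

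The familiar examples are these.

$\bullet$ $A=\{0,1\}$ gives configurations of distinct points, with target $S^n$.\hfill\break
$\bullet$ $A=\{0,\ldots,d\}$ gives points of multiplicity at most $d$, with target $SP^d(S^n)$.\hfill\break
$\bullet$ $A=\{(a,b)\in{\bf N}^2~|~ab=0\}$ gives pairs of disjoint divisors, with target $K(\bbz,n)\vee K(\bbz,n)$.

A target in dimension $n$ is $(n-1)$-connected. If the labels may form an arbitrary algebra over the little $n$-discs, then every $(n-1)$-connected $Y$ occurs ([Sa], [L]), but the space of labels is then $\Omega^nY$ itself. For topological partial monoids, Shimakawa [Sh] showed that particles give homology theories, and Mostovoy [Mo] showed that all connective ones arise. We know of no earlier criterion for unstable targets.

It turns out that the answer is governed by one number. Let $Y$ be simply connected, with finite dimensional rational homology in each degree, and let $L$ be its minimal Quillen model. A {\em weighting} of $Y$ is a second grading $L=\bigoplus_{j\geq1}L^{(j)}$ that is additive for the bracket and preserved by the differential. It induces a splitting $\tilde H_m(Y;\bbq)=\bigoplus_jH_m^{(j)}$. We set
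$$\nu(Y)=\sup_{\rm weightings}~\inf\{\,m/j~|~H_m^{(j)}\neq0\,\},$$
and $\nu(Y)=0$ if there is no weighting.

{\bf Main Theorem} 1.1:~{\sl Let $Y$ be as above and $n\geq1$.\hfill\break
(a) If $n>\nu(Y)$, no simply connected particle target in dimension $n$ is rationally equivalent to $Y$.\hfill\break
(b) If $n<\nu(Y)$, the rationalization $Y_\bbq$ is a particle target in dimension $n$.\hfill\break
(c) If $n+1<\nu(Y)$ and $Y$ is a finite complex, there is a finite complex $Y'$ which is a particle target in dimension $n$, with $Y'_{(p)}\simeq Y_{(p)}$ for all but finitely many primes $p$.}

The existence statements rest on an integral result. It says that discrete labels are as good as any topological ones, in every dimension at once.

{\bf Theorem} 1.2:~{\sl For every $\Gamma$-space $F$ there is a discrete partial monoid $A$ and a natural chain of weak equivalences $A[X]\simeq F(X)$ for connected $X$. Hence the particle targets in dimension $n$ are exactly the spaces $F(S^n)$.}

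For connected spaces of labels the rational criterion has no borderline case.

{\bf Theorem} 1.3:~{\sl $Y$ is rationally equivalent to $F(S^n)$, for a $\Gamma$-space $F$ with connected values, if and only if $Y$ has a weighting with $H_m^{(j)}=0$ for all $m\leq nj$.}

{\bf Corollaries and Examples} (see \S7):

$\bullet$ There is a 2-connected complex $(S^3\vee S^4\vee S^5)\cup e^9$ with $\nu=5/2$. It is rationally a target in dimension 2 but not in dimension 3.\hfill\break
$\bullet$ Both outcomes occur when $n=\nu(Y)$. The manifold $S^2\times S^2$ is a target in dimension 2, while ${\bf CP}^2\#{\bf CP}^2$ is not one even rationally.\hfill\break
$\bullet$ Primes must be excluded in (c). The plane ${\bf HP}^2$ has $\nu=4$ but is not a target in any dimension $n\geq2$.\hfill\break
$\bullet$ If $G$ is a compact connected simple Lie group, $BG$ is not a target in any dimension. So the spaces of connections $\hbox{Map}_c(M^4,BG)$, which instantons approximate [AJ], do not arise by scanning particles of this kind.

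Our answer is not complete in three respects. We do not decide the case $n=\nu(Y)$ in general, and we give only obstructions at the excluded primes. Also, our partial monoids usually need infinitely many colours of particles, where [K] uses finitely many.

Several ideas below come from elsewhere. Theorem 1.2 is in the spirit of McDuff's theorem that every connected homotopy type is the classifying space of a discrete monoid [McD2]. Its main tool is the contractibility of the space of finite subsets of a connected space, used much as in [BD] and [Ga]. The spectral sequence of \S5 is the one behind Pirashvili's Hodge decomposition [P]. The passage from a self-map to a weighting is the one in [BMSS].

\sect{\S2 Partial Monoids and $\Gamma$-Spaces}

Spaces are simplicial sets, and $k_+=\{*,1,\ldots,k\}$.

{\sc Definition} 2.1: A {\em partial monoid} $A$ is obtained from a commutative monoid by removing an absorbing element $\infty\neq0$. A finite family in $A$ is {\em summable} if its sum is not $\infty$. A homomorphism preserves $0$ and all sums that are defined. We call it {\em reflecting} if every family with summable image is summable.

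Subfamilies of a summable family are summable. The space $Par_A(M)$ is a quotient of the space of multi-configurations, with one colour for each element of $A-0$, whose colours at each point are summable. This is a particle space in the sense of [K], apart from the number of colours.

{\sc Definition} 2.2 ([S2], [BF]): A {\em $\Gamma$-space} is a functor $F$ from finite pointed sets to pointed spaces with $F(0_+)=*$. It is extended to all pointed sets by filtered colimits. For a pointed space $X$, we let $F(X)$ be the diagonal of $q\mapsto F(X_q)$.

The functor $F(X)$ preserves weak equivalences in $X$ and levelwise weak equivalences in $F$ [BF]. A homotopy coherent functor with $F(0_+)\simeq*$ can be rectified to a $\Gamma$-space, and we do this without comment.

A partial monoid, discrete or topological, gives the $\Gamma$-space
$$A[S]=\{\hbox{summable families }(a_s)_{s\in S-*}\},$$
where a map of pointed sets acts by summing over its fibres. Radial expansion identifies $A[S^n]$ with the space called $Par^\infty(S^n,*)$ in [K]; see Lemmas 11.1 and 11.6 there. McDuff's target for positive and negative particles is also of the form $F(S^n)$, with $F(X)=X\times X/\Delta$.

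{\sc Example} 2.3: Let $B_k$ be the set of subsets of $\{1,\ldots,k\}$ under disjoint union. Then $B_k[X]=X^k$. A pointed map $f:l_+\to k_+$ induces $X^k\to X^l$, which comes from the homomorphism $U\mapsto f^{-1}(U)$. This homomorphism is reflecting when $f$ is surjective.

\sect{\S3 Idempotent Particles}

A particle with an idempotent label can split into copies of itself and spread over a connected space. Whatever it absorbs is then invisible up to homotopy. The next lemma makes this precise.

Let $E(S)$ be the monoid of finite subsets of $S-*$ under union. This is the $\Gamma$-space of the monoid $\{0,e\}$ with $e+e=e$. For finite $S$ we write $1_S=S-*$ for its largest element.

{\bf Lemma} 3.1:~{\sl Let $\pi:G\to F$ be a map of $\Gamma$-spaces. Suppose that $E(S)$ acts on $G(S)$, naturally in the finite pointed set $S$; the action need not fix the basepoint. Assume that $\pi$ is invariant, and that it restricts to an isomorphism $1_S\cdot G(S)\to F(S)$. Then $\pi:G(X)\to F(X)$ is a weak equivalence for every connected $X$.}

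{\sc Proof:} Write $G/\!/E$ for the bar construction $B(*,E,G)$. Since $1_S$ is absorbing, the one point $E(S)$-set is a retract of the free one. Homotopy orbits therefore agree with orbits, and
$$G(S)/\!/E(S)\simeq 1_S\cdot G(S)\cong F(S).$$
Passing to filtered colimits and diagonals, we get $G(X)/\!/E(X)\simeq F(X)$ for all $X$.

The case $G=F=*$ shows that $BE(X)$ is contractible. Now let $X$ be connected. The monoid $\pi_0E(X)$ is generated by singletons, and each singleton is joined to the empty set by a path to the basepoint. So $E(X)$ is a connected monoid and $E(X)\simeq\Omega BE(X)\simeq*$. It follows that $G(X)\to G(X)/\!/E(X)$ is a weak equivalence.\za

\sect{\S4 From $\Gamma$-Spaces to Discrete Labels}

We first write $F$ as a homotopy colimit of the functors $X^k$ along reflecting homomorphisms. We then show that such a homotopy colimit comes from a single partial monoid. Lemma 3.1 is used in both steps. Homotopy colimits in this section are unpointed.

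{\bf Proposition} 4.1:~{\sl Let $F$ be a $\Gamma$-space. There is a poset $P$ with contractible nerve, a diagram $p\mapsto A_p$ of finite partial monoids and reflecting homomorphisms, and a natural map
$$\hocolim_{p\in P}A_p[X]\longrightarrow F(X)$$
which is a weak equivalence for connected $X$.}

{\sc Proof:} Put $G(S)=\coprod_TF(T)$, where $T$ runs over the finite pointed subsets of $S$. A map $f$ sends $(T,y)$ to $(fT,f_*y)$. The monoid $E(S)$ acts by enlarging $T$ and pushing $y$ forward. The map $G(S)\to F(S)$ induced by the inclusions $T\subset S$ satisfies the hypotheses of 3.1. So $G(X)\simeq F(X)$ for connected $X$.

Let $\cal E$ be the category of triples $(k,q,y)$ with $y$ a $q$-simplex of $F(k_+)$. A morphism $(k,q,y)\to(l,r,z)$ consists of a pointed {\em surjection} $f:l_+\to k_+$ and a monotone map $\theta:[q]\to[r]$ with $y=\theta^*f_*z$. By 2.3, $(k,q,y)\mapsto B_k$ is a diagram of reflecting homomorphisms.

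For a pointed set $S$, the space $\hocolim_{\cal E}S^k$ is the nerve of the category of quadruples $(k,q,y,s)$ with $s:k_+\to S$. Send such a quadruple to the $q$-simplex $(\hbox{im}\,s,\,s_*y)$ of $G(S)$. This is a functor to the category of simplices of $G(S)$, natural in $S$. It has a left adjoint, given by the quadruples with $s$ injective, because $s$ factors uniquely as a surjection onto its image. Hence
$$\hocolim_{\cal E}S^k\simeq G(S).$$
For $S=0_+$ this says that the nerve of $\cal E$ is contractible.

It remains to replace $\cal E$ by a poset. Let $P$ consist of the pairs $(I,\phi)$, where $I\subset\bbz$ is finite and non-empty and $\phi:I\to{\cal E}$ is a functor. A pair is declared smaller than each of its restrictions. Evaluation at $\min I$ is a functor $P\to\cal E$.

For an object $x$ of $\cal E$, the comma category $x/P$ is the poset of functors $I\to x/{\cal E}$. Any finite part of it is coned off by adjoining a new least integer carrying the initial object of $x/{\cal E}$. So $x/P$ is contractible, and $P\to\cal E$ does not change homotopy colimits ([BK], XI.9).\za

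{\bf Proposition} 4.2:~{\sl Let $P$ be a poset with contractible nerve, and $p\mapsto A_p$ a diagram of partial monoids and reflecting homomorphisms. Then there is a partial monoid $A$ with $A[X]\simeq\hocolim_PA_p[X]$, naturally in connected $X$.}

{\sc Proof:} Let $P'$ be the poset of finite non-empty chains in $P$, and write $\sigma^+$ for the top of a chain $\sigma$. Define
$$A=\{0\}\sqcup\{(\sigma,a)~|~\sigma\in P',~a\in A_{\sigma^+}\}.$$
The sum $(\sigma,a)+(\tau,b)$ is defined when $\sigma\cup\tau$ is a chain and the images of $a$ and $b$ at its top are summable. It is then $\sigma\cup\tau$, labelled by the sum of these images.

Consider an iterated sum, bracketed in any way. If it is defined, the union of the chains is a chain and the images of all the labels at its top are summable. Conversely, suppose these two conditions hold. Since the homomorphisms are reflecting, they hold for every subfamily, so every intermediate sum is defined. Thus $A$ is a partial monoid.

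Let $A^\sigma\subset A$ consist of $0$ and the pairs $(\tau,a)$ with $\tau\subset\sigma$. Consider the maps
$$A[X]\longleftarrow\hocolim_{\sigma\in P'}A^\sigma[X]\longrightarrow\hocolim_{\sigma\in P'}A_{\sigma^+}[X]\longrightarrow\hocolim_{p\in P}A_p[X].$$

It is enough to check the first map when $X$ is a set. Its fibre over $x$ is then the nerve of $\{\sigma~|~x\in A^\sigma[X]\}$. For $x\neq0$ this poset has a least element, the union of the chains occurring in $x$. For $x=0$ it is $P'$, which is contractible. So the first map is a weak equivalence.

The second map is induced by the homomorphisms $A^\sigma\to A_{\sigma^+}$ sending $(\tau,a)$ to the image of $a$. These are natural in $\sigma$. The element $e=(\sigma,0)$ is idempotent, and it can be added to any summable family in $A^\sigma$. So $E(S)$ acts on $A^\sigma[S]$, a subset acting by adding $e$ at each of its points. The set $1_S\cdot A^\sigma[S]$ consists of the families $(\sigma,a_s)$ with $(a_s)$ summable in $A_{\sigma^+}$. Lemma 3.1 now gives $A^\sigma[X]\simeq A_{\sigma^+}[X]$ for connected $X$.

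For the third map, fix $p\in P$. The poset of chains with $\sigma^+\geq p$ retracts onto the chains in $P_{\geq p}$, by intersecting with $P_{\geq p}$. It is therefore contractible, and cofinality applies again.\za

{\sc Proof of Theorem 1.2:} Combine 4.1 and 4.2. Every functor in the resulting chain is contractible at $0_+$. Collapsing that value makes the chain one of $\Gamma$-spaces.\za

{\bf Remark} 4.3: The partial monoid $A$ of Theorem 1.2 is a filtered union of finite ones, indexed by the finite subsets of $P$. So a finite complex which is a particle target is a homotopy retract of a target with finitely many colours.

\sect{\S5 Adams Operations and Weights}

Let $F$ be a $\Gamma$-space and $Y=F(S^n)$. A self-map of $S^n$ of degree $k$ induces a self-map $\psi^k$ of $Y$.

{\bf Proposition} 5.1:~{\sl The group $\tilde H_m(Y;\bbz)$ has a finite filtration, preserved by every $\psi^k$, whose quotients are indexed by the integers $1\leq j\leq m/n$. On the $j$-th quotient, $\psi^k$ is multiplication by $k^j$. When $m=nj$:\hfill\break
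(a) the $j$-th quotient is a subgroup, generated by images of fundamental classes under maps $(S^n)^j\to Y$;\hfill\break
(b) this subgroup is zero if $F$ has connected values.}

{\sc Proof:} Consider functors from finite pointed sets to abelian groups which vanish on $0_+$. Let $t(S)$ be the reduced free abelian group on $S$. The representable functor $\bbz[S^k]$ splits as $(\bbz\oplus t)^{\otimes k}$. So the functors $t^{\otimes j}$, $j\geq1$, are projective generators.

Choose a quasi-isomorphism $R_*\to\tilde C_*(F(-))$, where $R_p$ is a direct sum of such generators for $p\geq0$ and is zero for $p<0$. Evaluating on a space $X$ gives a double complex whose total homology is $\tilde H_*(F(X))$. Since $t^{\otimes j}(X)$ computes $\tilde H_*(X^{\wedge j})$, we obtain a spectral sequence
$$E^1_{p,q}=\bigoplus_{t^{\otimes j}\subset R_p}\tilde H_q(X^{\wedge j})~\Longrightarrow~\tilde H_{p+q}(F(X)),$$
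natural in $X$. Take for $X$ the singular complex of $S^n$. Only the rows $q=nj$ are non-zero, and $\psi^k$ acts on such a row by $k^j$. This gives the filtration. When $m=nj$, the $j$-th quotient is the edge term $E^\infty_{0,nj}$.

For (a), take $R_0$ to be the sum of the reduced representable functors indexed by all vertices of all $F(k_+)$. Each such vertex defines a map $(S^n)^k\to Y$, and $E^\infty_{0,*}$ is generated by the images of these maps in homology. The group $H_{nj}((S^n)^k)$ is generated by the sub-products $(S^n)^j$, which proves (a).

For (b), $\tilde H_0(F(-))=0$, so we may take $R_0=0$.\za

{\bf Corollary} 5.2:~{\sl Suppose $Y=F(S^n)$ is simply connected, with finite dimensional rational homology in each degree. Then $Y$ has a weighting with $H_m^{(j)}=0$ for $m<nj$. If $F$ has connected values, it has one with $H_m^{(j)}=0$ for $m\leq nj$.}

{\sc Proof:} Represent $\psi^2$ by an endomorphism $\phi$ of the minimal model $L$, which is finite dimensional in each degree. The quotient $L/[L,L]$ is $\tilde H_*(Y;\bbq)$ with degrees lowered by one. By 5.1 the eigenvalues of $\phi$ on it are of the form $2^j$, $j\geq1$. Filtering by bracket length shows that the same is true on $L$.

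Let $L^{(j)}$ be the generalized eigenspace for $2^j$. Since $\phi$ commutes with the bracket and the differential, this is a weighting. The bounds on $m$ are those of 5.1.\za

\sect{\S6 Realizing a Weighting; Proof of Theorems 1.1 and 1.3}

In this section $t(S)$ is the reduced rational vector space on $S$, and $\bbq[n]$ is a line in degree $n$. Fix a weighting of $Y$ with $H_m^{(j)}=0$ for $m\leq nj$. Choose free generators $v_1,v_2,\ldots$ of $L$ in order of increasing degree, with $v_i$ of degree $m_i-1$ and weight $j_i$. Our assumption is that
$$a_i=m_i-nj_i\geq1.$$

{\bf\S6.1 Polarizing a Lie model}:~We regard a generator of weight $j$ as a function of $j$ variables, each of which has been set equal to the fundamental class of $S^n$.

{\bf Lemma} 6.1:~{\sl There is a functor $W\mapsto\Lie(W)$ from rational chain complexes to weighted differential graded Lie algebras with the following properties.\hfill\break
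(i) The part of weight $j$ is $\Lie_j\otimes_{\Sigma_j}W^{\otimes j}$, where $\Lie_j$ is a complex of $\Sigma_j$-modules in degrees $\geq0$.\hfill\break
(ii) As a graded Lie algebra, $\Lie(W)$ is free on $\bigoplus_iu_i\otimes W^{\otimes j_i}$, where $u_i$ has degree $a_i-1$.\hfill\break
(iii) $\Lie(\bbq[n])\cong L$.}

{\sc Proof:} We build $\Lie$ as a Lie algebra in symmetric sequences, adjoining one generator at a time. The generator $u_i$ spans a free $\Sigma_{j_i}$-module. Suppose $\Lie^{<i}$ has been constructed, and that its value on $\bbq[n]$ is the subalgebra $L^{<i}$ generated by $v_1,\ldots,v_{i-1}$. Put $j=j_i$.

The element $dv_i$ is a cycle of weight $j$ in $L^{<i}$, so it lies in $\Lie^{<i}_j\otimes_{\Sigma_j}\bbq[n]^{\otimes j}$. Averaging over $\Sigma_j$ makes this complex a direct summand of $\Lie_j^{<i}\otimes\bbq[n]^{\otimes j}$. Hence $dv_i$ is the image of a cycle $z_i\in\Lie^{<i}_j$ of degree $a_i-2$. Set $du_i=z_i$. On $\bbq[n]$ this adjoins one generator of degree $m_i-1$ with boundary $dv_i$.\za

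The functors $W\mapsto\Lie_j\otimes_{\Sigma_j}W^{\otimes j}$ preserve quasi-isomorphisms and geometric realizations. Realizations of differential graded Lie algebras are computed on the underlying complexes. Take $S^n=\Delta^n/\partial\Delta^n$, which has finitely many simplices in each degree. Since $t(S^n_\bullet)$ realizes to $\bbq[n]$, we get an equivalence of weighted Lie algebras
$$\big|\Lie(t(S^n_\bullet))\big|\simeq\Lie(\bbq[n])\cong L.\leqno{6.2}$$

{\bf\S6.2 Rational realization}:~We use the Maurer--Cartan space $MC_\bullet({\mathfrak h})$ of a nilpotent differential graded Lie algebra ([Ge], [B]). It is a pointed Kan complex, functorial in $\mathfrak h$, and surjections induce fibrations. If $\mathfrak h$ lies in degrees $\geq0$, it is connected and $\pi_{i+1}MC_\bullet({\mathfrak h})\cong H_i({\mathfrak h})$. If $\mathfrak h$ is abelian, it is the Dold--Kan space of the suspension of $\mathfrak h$. The Maurer--Cartan space of the Quillen model of $Y$ is $Y_\bbq$.

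For a weighted Lie algebra $\mathfrak g$ in degrees $\geq0$, put
$$\M({\mathfrak g})=\lim_N MC_\bullet\big({\mathfrak g}/{\mathfrak g}^{(>N)}\big).$$
The maps in this tower are fibrations, surjective on all homotopy groups. So $\M({\mathfrak g})$ is connected. The model $L$ has finitely many weights in each degree, so $\M(L)\simeq Y_\bbq$.

{\bf Lemma} 6.3:~{\sl The functor $\M$ preserves weak equivalences and geometric realizations.}

{\sc Proof:} Let $\Omega(I,\partial I)$ be the polynomial forms on the interval that vanish on its boundary. The path fibration gives
$$\Omega MC_\bullet({\mathfrak h})\simeq MC_\bullet({\mathfrak h}\otimes\Omega(I,\partial I)).$$
The inclusion $\bbq\,dx\subset\Omega(I,\partial I)$ is a quasi-isomorphism of non-unital algebras, and ${\mathfrak h}\otimes\bbq\,dx$ is abelian. Thus $\Omega\M({\mathfrak g})$ is naturally equivalent to the Dold--Kan space of the complex $\prod_j{\mathfrak g}^{(j)}$.

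This last functor preserves weak equivalences and realizations of non-negatively graded complexes. Looping commutes with the realization of a simplicial connected space ([BF], B.4), and it detects equivalences between connected spaces. The lemma follows.\za

{\bf Proposition} 6.4:~{\sl The $\Gamma$-space $F(S)=\M(\Lie(t(S)))$ has connected values, and $F(S^n)\simeq Y_\bbq$.}

{\sc Proof:} By 6.1(i), $\Lie(t(S))$ lies in degrees $\geq0$. By 6.3 and 6.2,
$$F(S^n)=\big|\M(\Lie(t(S^n_\bullet)))\big|\simeq\M(L)\simeq Y_\bbq.$$\za

{\bf\S6.3 Finite realization}:~Let $\lambda$ be Quillen's functor from simply connected pointed spaces to differential graded Lie algebras [Q]. It is an equivalence of homotopy theories after rationalization, and $H_i(\lambda Z)=\pi_{i+1}(Z)\otimes\bbq$. It preserves homotopy colimits, and it takes $\Sigma K$ to the free Lie algebra on the reduced chains of $K$.

{\bf Proposition} 6.5:~{\sl Suppose there are finitely many $v_i$, and that $a_i\geq2$ for all $i$. Then there is a $\Gamma$-space $F$ such that $F(S^n)$ is equivalent to a simply connected finite complex with the rational homotopy type of $Y$.}

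{\sc Proof:} We construct $\Gamma$-spaces $F_i$ with simply connected values and natural equivalences $\lambda F_i(S)\simeq\Lie^{\leq i}(t(S))$. Start with $F_0=*$, and write $a=a_i$, $j=j_i$. By 6.1(ii), $\Lie$ now lies in degrees $\geq1$.

If $a=2$, then $z_i$ has degree $0$ and so vanishes. We take $F_i(S)=F_{i-1}(S)\vee\Sigma^2S^{\wedge j}$.

Let $a\geq3$. The functor $S^{\wedge j}$ is the total cofibre of the cube of representable functors $S^U$, $U\subset\{1,\ldots,j\}$. Natural maps out of it are therefore given by the total fibre of the cube of projections between the spaces $F_{i-1}(U_+)$. That cube is split by the inclusions. So the homotopy classes of natural maps $\Sigma^{a-1}S^{\wedge j}\to F_{i-1}(S)$ form the direct summand
$$\bigcap_{r=1}^j\ker\big(\pi_{a-1}F_{i-1}(j_+)\to\pi_{a-1}F_{i-1}(j_+-\{r\})\big).$$
The same description holds for natural maps of Lie algebras, from the free Lie algebra on $t^{\otimes j}$ in degree $a-2$ to $\Lie^{<i}(t)$. Thus $\lambda$ identifies the group of the latter with the rationalization of the group above.

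The cycle $z_i$ defines such a map of Lie algebras. Hence a non-zero multiple of it comes from a natural map $\Sigma^{a-1}S^{\wedge j}\to F_{i-1}(S)$. Let $F_i$ be the homotopy cofibre. Then $\lambda F_i$ is obtained from $\Lie^{<i}(t)$ by adjoining $u_i$ with boundary that multiple of $z_i$. Rescaling $u_i$ gives $\lambda F_i\simeq\Lie^{\leq i}(t)$.

Let $F$ be the last $F_i$. The space $F_i(S^n)$ is obtained from $F_{i-1}(S^n)$ by attaching one cell of dimension $a_i+nj_i=m_i\geq3$. So $F(S^n)$ is a simply connected finite complex. By 6.2, $\lambda F(S^n)\simeq L$.\za

{\sc Proof of Theorem 1.3:} The condition is necessary by 5.2 and sufficient by 6.4.\za

{\sc Proof of Main Theorem 1.1:} Part (a) follows from 5.2, since the weighting found there shows that $\nu\geq n$.

If $n<\nu(Y)$, there is a weighting with $m>nj$ whenever $H_m^{(j)}\neq0$. Then 6.4 and Theorem 1.2 give (b).

If $n+1<\nu(Y)$, there is a weighting with $m_i>(n+1)j_i$, and so $a_i\geq2$. By 6.5 and Theorem 1.2, there is a finite particle target $Y'$ with $Y'_\bbq\simeq Y_\bbq$. Since $Y$ is finite, the map $Y\to Y'_\bbq$ factors through $Y'[1/N]$ for some $N$. Both spaces have finitely generated homology, so this map is a $p$-local equivalence for all but finitely many $p$. This proves (c).\za

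\sect{\S7 Applications}

{\bf\S7.1 Integral targets}:~Theorem 1.2 replaces topological labels by discrete ones in the classical models. The following are particle targets in dimension $n$.

$\bullet$ $\Omega^r\Sigma^{r+n}Z$, for any pointed space $Z$ and $r\geq0$. For $r=0$ take $F(X)=Z\wedge X$. For $r\geq1$ take the configurations in $\bbr^r$ with labels in $Z\wedge X$ [S1].\hfill\break
$\bullet$ Every $(n-1)$-connected infinite loop space, by [S2].\hfill\break
$\bullet$ Finite products, wedges and smash products of targets, since these operations on $\Gamma$-spaces commute with evaluation at $S^n$.

{\bf\S7.2 Computing $\nu$}:~If $Y$ is formal and its rational homology lies in degrees divisible by $s$, then giving $H_m$ the weight $m/s$ shows that $\nu(Y)\geq s$. On the other hand, $\nu(Y)$ is at most the lowest degree in which $\tilde H_*(Y;\bbq)\neq0$. Finite complexes with no weighting exist ([MT], [BMSS]). By 1.1(a) they are not targets in any dimension.

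{\bf Example} 7.1: Let $Y=(S^3\vee S^4\vee S^5)\cup e^9$, with the cell attached by $[y,z]+[x,[x,y]]$, where $x,y,z$ are the three spheres. In $L$ the elements $x,y,z$ span the degrees $2,3,4$, so they are homogeneous for any weighting. The attaching class spans the boundaries of degree 7, so it is homogeneous too.

Its two terms are linearly independent. Hence the weight of $z$ is twice that of $x$, and $\nu(Y)\leq5/2$. The weights $1,1,2,3$ on the four cells attain this bound. So maps from 3-manifolds into this 2-connected space have no particle model with target $Y$, even rationally.

{\bf\S7.3 The borderline case}:~A closed simply connected 4-manifold with $b_2>0$ has $\nu=2$.

{\bf Proposition} 7.2:~{\sl Such a manifold $Y$ is rationally equivalent to a particle target in dimension $2$ if and only if $b_2=1$, or $b_2=2$ and the intersection form is indefinite.}

{\sc Proof:} Suppose $Y$ is rationally equivalent to a target. By 5.1, $\psi^2$ acts on $H_2$ by $2$, and therefore on $H_4$ by $4$. By 5.1(a), some map from $S^2\times S^2$ to the target is non-zero on rational $H_4$. Poincar\'e duality then embeds $H^2(Y;\bbq)$ in the hyperbolic plane, multiplying the form by a non-zero scalar. This gives the stated condition.

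Conversely, these manifolds are rationally equivalent to ${\bf CP}^2=SP^2(S^2)$ or to $S^2\times S^2$, and both are targets.\za

This does not conflict with the particle models for curves in toric surfaces [Gu]. The target there is not the surface itself, but a space with the same 2-connected cover.

{\bf\S7.4 Obstructions at small primes}:~Rationally, the classifying space of a compact connected simple Lie group is a 3-connected infinite loop space, and so a target in dimension 4. Integrally the situation is different.

{\bf Proposition} 7.3:~{\sl (a) If $G$ is a compact connected simple Lie group, then $BG$ is not a particle target in any dimension.\hfill\break
(b) ${\bf HP}^2$ is not a particle target in any dimension $n\geq2$.}

{\sc Proof:} In both cases the rational $H_4$ is a line. If the space were a target in dimension $n$, then by 5.1 it would have a self-map acting on this line by $2^j$, with $1\leq j\leq4/n$.

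Every essential self-map of $BG$ is an automorphism composed with an unstable Adams operation whose degree $k$ is prime to the order of the Weyl group [JMO]. It acts on $H_4$ by $k^2$, which is odd. This proves (a).

A self-map of ${\bf HP}^2$ acts on $H_4$ by an integer $d$ with $d(d-1)\equiv0$ modulo $24$ [FG]. This excludes $d=2$ and $d=4$, and proves (b).\za

Since $\nu({\bf HP}^2)=4$, Main Theorem 1.1(c) gives a particle model in dimension 2 for maps into ${\bf HP}^2$ at almost all primes. By 7.3(b), no single model has target ${\bf HP}^2$ itself.

\end{document}
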